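\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
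\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inv}{inv}

\title{S-duality of anomalous boundary conditions\\ and a self-duality of the symplectic Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symplectic $\CN=4$ gauge theory with a discrete theta angle is S-dual to itself, and it can be coupled to anomalous boundary half-hypermultiplets. We construct the corresponding mirror symmetry over the locus of smooth spectral curves. It is an autoequivalence of twisted coherent sheaves on the $Sp(2n)$ Hitchin system, with a spinor bundle as its kernel, and it exchanges Wilson and 't~Hooft operators. We prove that it matches the branes which Gaiotto attached to the half-NS5 interface for $SO(2m+1)\times Sp(2n)$ and to the dual half-D5 interface, for all $m$ and $n$. The matches are isomorphisms of sheaves in families, and they hold even where the two spectral curves are not transversal.
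\end{abstract}

\section{Introduction and conclusions}

Kapustin and Witten explained Geometric Langlands duality as a consequence of S-duality of four-dimensional gauge theory on a Riemann surface $C$ \cite{KW}. Gaiotto \cite{G} turned the S-dual boundary conditions of \cite{GW} into predictions about Higgs bundles. Each boundary condition gives a complex Lagrangian (a BAA brane) and a sheaf (a BBB brane). The Lagrangian of one boundary condition should be Fourier--Mukai dual to the sheaf of its S-dual. The main evidence in \cite{G} is a check on generic Hitchin fibers for the NS5 and D5 interfaces of unitary groups.

These Lagrangians were studied further in \cite{H16,GR}, and the predictions are now part of the relative Langlands program \cite{BZSV}. Hameister, Luo and Morrissey \cite{HLM} formulated them for a class of spherical varieties, generalizing a proposal of Hitchin \cite{H13}. They verified several cases, including Rankin--Selberg and Gross--Prasad, over an open part of the base and up to translations along the fibers. See also \cite{HH,CHY}. All these tests use the standard duality between the Hitchin systems of Langlands dual groups \cite{DP}.

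One family of examples in \cite{G} cannot be tested in this way. An odd number of fundamental half-hypermultiplets for $Sp(2n)$ has an anomaly, which is cancelled by a discrete theta angle. The resulting theory $Sp(2n)'$ is S-dual to itself rather than to $SO(2n+1)$. Sections 6 and 8.2 of \cite{G} predict that a gerbe should appear, but leave open the mirror functor, the Fock bundles and their comparison with the Lagrangians. In this paper we solve these three problems over the locus of smooth spectral curves.

The closest earlier work concerns D-modules and constructible sheaves. Lysenko introduced the gerbe of square roots of the determinant line bundle and showed that its dual group is $Sp(2n)$ \cite{Ly06}; see \cite{GL} for the general theory and \cite{BDFRT} for the link with the anomaly. For equal ranks, the local forms of the two dualities studied here were proved in \cite{BFT,BFKT}. The second of these papers also states a global de Rham conjecture, extending one of Lysenko \cite{Ly20}. Our Theorem \ref{thm3} is its Dolbeault counterpart. We know of no earlier construction of the corresponding duality of Hitchin systems.

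\subsection{The anomalous dual pairs}

Let $C$ have genus $g\geq2$, and fix a square root $K^{1/2}$ of its canonical bundle. Let $B_n$ be the open set of the $Sp(2n)$ Hitchin base where the spectral curve $\Sigma$ is smooth. Let $\CP_n$ and $\CQ_n$ be the stacks of $Sp(2n)$ Higgs bundles $(E,\Phi)$ and of $SO(2n+1)$ Higgs bundles $(V,\Phi_V)$ over $B_n$. Their fibers have dimension $h=n(2n+1)(g-1)$. The standard duality is an equivalence $\FM:D^b(\CP_n)\to D^b(\CQ_n)$ of coherent derived categories.

For a family $W$ of vector bundles on $C$ put $\Theta(W)=\det R\Gamma(C,W)^{-1}$. On $\CP_n$ we abbreviate $\Theta=\Theta(E)$. The branes of $Sp(2n)'$ will be complexes of odd weight on the $\mu_2$-gerbe of square roots of $\Theta$. They form a category $D_{tw}(\CP_n)$, whose objects are $\Theta^{1/2}\otimes F$ with $F\in D^b(\CP_n)$. As an abstract category this is just $D^b(\CP_n)$. The twist shows up in the action of 't~Hooft operators.

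In Section \ref{sec:fock} we attach to a symplectic Higgs bundle $W$ with generically invertible Higgs field a spinor module $\F(W)$ for its Dirac--Higgs bundle. The self-dual normalization
\begin{equation}
\CV(W)=\F(W)\otimes\Theta(W)^{-1/2}
\end{equation}
is the BBB brane of a half-hypermultiplet. Deligne's isomorphism $\Theta(V\otimes E)\cong\Theta(V)^{2n}\otimes\Theta^{2m+1}$ \cite{De}, for $V$ of rank $2m+1$, lets us write the two cases we need as
\begin{equation}\label{eq:V}
\CV(E)=\F(E)\otimes\Theta^{-1/2},\qquad
\CV(V\otimes E)=\F(V\otimes E)\otimes\Theta(V)^{-n}\otimes\Theta^{-m-1/2}.
\end{equation}
The Higgs field on $V\otimes E$ is $1\otimes\Phi-\Phi_V\otimes1$.

\subsubsection{The mirror functor}

Let $e:B_n\to\CP_n$ be the Hitchin section and $\inv$ the inversion along the fibers. The abelianized 't~Hooft operator $\bT$ and Wilson operators $\bW_\pm$ depend on a point of $\Sigma$. They are defined in Section \ref{sec:lines}.

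\begin{theorem}\label{thm1}
For every $n\geq1$ there is an autoequivalence $\bS$ of $D_{tw}(\CP_n)$, whose kernel is a twisted vector bundle of rank $2^{2n(g-1)}$ on $\CP_n\times_{B_n}\CP_n$, such that:
\begin{enumerate}
\item[(a)] $\bS(\Theta^{1/2}\otimes e_*\CO)\cong\CV(E)$;
\item[(b)] $\bT\circ\bS\cong\bS\circ\bW_+$ and $\bS\circ\bT\cong\bW_-\circ\bS$;
\item[(c)] $\bS\circ\bS\cong\inv^*[-h]$.
\end{enumerate}
\end{theorem}

Part (a) is the duality between the regular Nahm pole and the half-fundamental.

\subsubsection{The interfaces}

The half-NS5 interface between $Sp(2n)'$ and $SO(2m+1)$ carries a bi-fundamental half-hypermultiplet. Its S-dual is the half-D5 interface between $Sp(2n)'$ and $Sp(2m)$. The latter has a Nahm pole of size $2|n-m|$, or a fundamental half-hypermultiplet if $m=n$. Let $B_{n,m}\subset B_n\times B_m$ be the set where the two spectral curves are distinct. This is no restriction when $m\neq n$.

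\begin{theorem}\label{thm2}
Let $n\geq1$ and $m\geq0$. Let $a:\CZ\to\CP_n\times\CP_m$ be the Lagrangian of the half-D5 interface over $B_{n,m}$, defined in Section \ref{sec:D5A}. Then $\CZ$ is finite and flat of degree $2^{4mn(g-1)}$ over $B_{n,m}$, and over all of $B_{n,m}$
\begin{equation}
(\bS\boxtimes\FM)\big(\Theta^{1/2}\otimes a_*\CO_\CZ\big)\cong\CV(V\otimes E).
\end{equation}
\end{theorem}

We will see that $a^*\Theta$ is the canonical bundle of $\CZ$. The Chan--Paton bundle is therefore the bundle of half-densities.

\begin{theorem}\label{thm3}
The Lagrangian of the half-NS5 interface is empty over $B_n\times B_m$ unless $m=n$. For $m=n$ it is the graph $\gamma:\CQ_n\to\CP_n\times\CQ_n$ of a homomorphism $\CQ_n\to\CP_n$, and
\begin{equation}
(\bS\boxtimes\FM^{-1})\big(\Theta^{1/2}\otimes\gamma_*\Pf^{-1}\big)\cong\Delta_*\CV(E).
\end{equation}
Here $\Pf$ is the Pfaffian line bundle of $V\otimes K^{1/2}$ and $\Delta$ is the diagonal of $\CP_n$.
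\end{theorem}

\subsection{General strategy}

The Fourier transform can be written as convolution with a Gaussian, preceded and followed by multiplication by the inverse Gaussian. On a Jacobian the Gaussian is the theta bundle. For $Sp(2n)'$ we need half of $\Theta$, and we use the vector bundle $\F(E)$, which has that slope. Its even part has Euler characteristic one on each Prym variety. This makes convolution with $\F(E)$ invertible. Kernels of higher rank on abelian varieties go back to \cite{Mukai,Pol}; the point here is that the half-hypermultiplet supplies one, globally on the base.

For Theorem \ref{thm2} we start from the idea in \cite{G} of distributing the intersection points of two spectral curves between two sections. Each distribution defines an isotropic subspace of the Dirac--Higgs bundle of $V\otimes E$. The corresponding quotient of the Fock bundle is a translate of $\F(E)$ times a line bundle, which we determine by Hecke modifications. A vanishing theorem shows that these quotients recover the whole Fock bundle, even when intersection points collide.

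\subsection{Open problems and future directions}

We do not treat singular spectral curves. In particular, for $m\ne n$ we say nothing about the mirror of the half-NS5 Lagrangian, which lies entirely over the discriminant. Our statements are holomorphic and concern the Higgs bundle complex structure only. We also use only the abelianized line operators. It would be interesting to derive $\bT$ as a classical limit of the Hecke functors of \cite{Ly06}.

\section{Fock bundles for half-hypermultiplets}\label{sec:fock}

All constructions take place in families over a base $Y$, an algebraic stack of finite type over $\C$. The symbols $H^i$ and $R\Gamma$ denote direct images to $Y$. We write $K$ also for its pull-backs, and often omit tensor signs between line bundles.

\subsection{Lattices and spinor modules}

A \emph{lattice} is a vector bundle $W$ on $C\times Y$ with a symmetric form $b:W\otimes W\to K$ which is generically non-degenerate on each fiber. The form embeds $W$ in $W^\#=W^*\otimes K$ and extends meromorphically to $W^\#$. Then
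\begin{equation}
U(W)=H^0(W^\#/W),\qquad (u,v)=\sum\Res b(u,v)
\end{equation}
is a non-degenerate quadratic bundle of even rank on $Y$. We call $W$ \emph{unimodular} if $W^\#=W$. An \emph{overlattice} of $W$ is a lattice $W'\supset W$ of the same rank whose form extends $b$. In that case $J=H^0(W'/W)$ is an isotropic subbundle of $U(W)$, and $U(W')=J^\perp/J$.

A symplectic Higgs bundle $(W,\Psi)$ with $\det\Psi\not\equiv0$ is a lattice with $b(u,v)=\langle u,\Psi v\rangle$. Then $U(W)$ is the hypercohomology of $\Psi:W\to W\otimes K$, which is the Dirac--Higgs bundle.

A \emph{spinor module} for a quadratic bundle $U$ is a vector bundle $F$ with an isomorphism $\Cl(U)\cong\End(F)$. Any two differ by the line bundle $\Hom_{\Cl}(F,F')$. For an isotropic subbundle $J$, put $F_J=F/JF$ and let $F^J$ be the subbundle killed by $J$. Both are spinor modules for $J^\perp/J$, and Clifford multiplication gives
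\begin{equation}\label{eq:inv}
\det J\otimes F_J\cong F^J.
\end{equation}
Our modules are $\mathbb Z/2$-graded. A map which anticommutes with $U$ will be tacitly composed with the grading operator, which makes it Clifford linear.

\subsection{The Fock bundle}

We use the Lagrangian subspace of holomorphic sections, as suggested in \cite[\S7.2]{G} and, for local systems, in \cite{BFKT}. The method follows the construction of Pfaffians in \cite[\S4]{BD}.

Call $W$ \emph{small} if $H^0(W)=0$ on every fiber. Then $H^1(W^\#)=0$ by Serre duality, and we have an exact sequence
\begin{equation}
0\to\Lambda\to U(W)\to H^1(W)\to0,\qquad\Lambda=H^0(W^\#).
\end{equation}
The subbundle $\Lambda$ is isotropic by the residue theorem, and has half rank by Serre duality. We set $\F(W)=\Cl(U(W))/\Cl(U(W))\Lambda$. The class of $1$ is called the vacuum.

Suppose that $W\subset W'$ are both small, and let $J=H^0(W'/W)$. On each fiber $\Lambda\cap J=H^0(W')=0$ and $\Lambda\cap J^\perp=H^0(W'^\#)=\Lambda'$. The image of the vacuum in $\F(W)_J$ is therefore nowhere zero and is killed by $\Lambda'$. So there is a unique isomorphism $\F(W')\cong\F(W)_J$ which preserves vacua.

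Any lattice $W$ has a small sublattice $W_0=W(-\Gamma)$, with $\Gamma$ a large divisor on $C$. We define
\begin{equation}
\F(W)=\F(W_0)_{H^0(W/W_0)}.
\end{equation}
By the uniqueness just noted, this is canonically independent of the small sublattice. For unimodular $W$ it is a line bundle, the Pfaffian.

\begin{lemma}\label{lem:fock}
\begin{enumerate}
\item[(i)] For an overlattice, $\F(W')=\F(W)_J$. For an orthogonal sum, $\F(W_1\oplus W_2)=\F(W_1)\otimes\F(W_2)$.
\item[(ii)] $\F(W)^*\cong\F(W)\otimes\Theta(W)^{-1}$ as spinor modules.
\item[(iii)] Let $W_1,W_2$ be overlattices of $W_0$, and suppose that the bundles $J_i=H^0(W_i/W_0)$ are perfectly paired with each other. Then $U(W_1)\cong(J_1\oplus J_2)^\perp\cong U(W_2)$, and Clifford multiplication gives $\det J_1\otimes\F(W_1)\cong\F(W_2)$.
\item[(iv)] If $Y$ is smooth and $W$ is unimodular with a Lagrangian subbundle $G$, then $\F(W)\cong\Theta(G)$.
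\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition.

For (ii), first let $W$ be small. Any spinor module $F$ is isomorphic to $\F(W)\otimes F^\Lambda$. By \eqref{eq:inv}, $(\F^*)^\Lambda=(\F_\Lambda)^*=\det\Lambda=\Theta(W)^{-1}$. The statement passes to overlattices, because $(\F_J)^*=(\F^*)^J\cong\F_J\otimes\det J\otimes\Theta(W)^{-1}$ and $\Theta(W')=\Theta(W)\otimes(\det J)^{-1}$.

For (iii), compose \eqref{eq:inv} with the projection $\F(W_0)^{J_1}\to\F(W_0)_{J_2}$. The projection is an isomorphism because $J_1\oplus J_2$ is hyperbolic.

Part (iv) is a standard property of Pfaffians. The Rees module $G[t]+tW[t]$, with the form $t^{-1}b$, deforms $W$ over $\mathbb A^1$ to the hyperbolic lattice $G\oplus(G^*\otimes K)$. Since $\Pic(Y\times\mathbb A^1)=\Pic(Y)$, we may assume that $W$ is hyperbolic. Take $W_0=W(-\Gamma)$ and put
\[
M=H^0(G(\Gamma)/G(-\Gamma)),\qquad M_1=H^0(G(\Gamma)),\qquad M_2=H^0(G/G(-\Gamma)).
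\]
Then $U(W_0)=M\oplus M^*$, $\Lambda=M_1\oplus M_1^\perp$ and $J=M_2\oplus M_2^\perp$. Hence $\F(W_0)=\bigwedge^\bullet M\otimes(\det M_1)^{-1}$, and $\F(W)=\det(M/M_2)\otimes(\det M_1)^{-1}$. This is $\Theta(G)$, since $M_1\to M/M_2$ computes $R\Gamma(G)$.
\end{proof}

Part (ii) explains the normalization of $\CV(W)$. The anomaly is the need for a square root of $\Theta(W)$.

\section{Spectral data for symplectic and odd orthogonal groups}\label{sec:spec}

\subsection{The two Hitchin systems}

We recall the descriptions in \cite{H87,H07}, in the stack form of \cite{DP,CZ}. Let $\pi:T^*C\to C$ be the projection, $x$ the tautological section of $\pi^*K$, and $\sigma$ the involution $x\mapsto-x$. A point of $B_n$ is an even monic polynomial $p(x)$ of degree $2n$ whose zero locus $\Sigma\subset T^*C$ is smooth. The curve $\Sigma$ is connected, with canonical bundle $K^{2n}$.

The fixed locus of $\sigma$ on $\Sigma$ is the reduced divisor $R=\Sigma\cap C$, and $\CO(R)=K$. It has $2r$ points, where $r=2n(g-1)$. Let $\tau:\Sigma\to\bar\Sigma=\Sigma/\sigma$ be the quotient, and $\bar g$ the genus of $\bar\Sigma$. The Riemann--Hurwitz formula gives $h=\bar g+r-1$.

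Both $B_n$ and $B_{n,m}$ are open in affine spaces. All line bundles on them are trivial, and we drop such factors.

A point of $\CP_n$ is a line bundle $L$ on $\Sigma$ with a trivialization of its norm $\Nm L$ to $\bar\Sigma$. In particular $\sigma^*L\cong L^{-1}$. The Higgs bundle is
\begin{equation}
E=\pi_*(LK^{n-1/2}),\qquad\Phi=x,\qquad\langle u,v\rangle=\Res\frac{\sigma^*u\cdot v}{p(x)}\,dx.
\end{equation}
The residue means the coefficient of $x^{2n-1}$ in the remainder modulo $p$. The adjugate matrix is $\adj(x-\Phi)=(p(x)-p(\Phi))/(x-\Phi)$. Lagrange interpolation then gives
\begin{equation}\label{eq:adj}
\langle v,\adj(x-\Phi)v\rangle\big|_\Sigma=\sigma^*v\cdot v=\tau^*\Nm v.
\end{equation}
The fiber of $\CP_n$ is a $\mu_2$-gerbe over the Prym variety $P$, and $L=\CO$ is the Hitchin section. The bundle $\Theta$ descends to $P$ and is the restriction of the principal polarization of the Jacobian. Its type is $(1,\dots,1,2,\dots,2)$ with $\bar g$ twos \cite{Mum}, so that
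\begin{equation}\label{eq:chi}
\chi(P,\Theta)=2^{\bar g}.
\end{equation}

The fiber of $\CQ_n$ is $\Pic(\Sigma)/\tau^*\Pic(\bar\Sigma)$. It has two components, and the identity component is dual to $P$. For a line bundle $N$ on $\Sigma$ put
\begin{equation}
\nu(N)=N\otimes\sigma^*N^{-1}.
\end{equation}
This defines a homomorphism $\nu:\CQ_n\to\CP_n$. The bundle $\nu(N)$ is canonically trivial on $R$. It therefore glues with $\CO_C$ to a line bundle $\CM_N$ on the nodal curve $\hat\Sigma=\Sigma\cup C$. The orthogonal Higgs bundle is
\begin{equation}
V_N=\pi_*(\CM_NK^n),\qquad\Phi_V=x,\qquad(u,v)=\Res\frac{\sigma^*u\cdot v}{x\,p(x)}\,dx.
\end{equation}
Thus $V_N$ is obtained from $V_\CO$ by regluing with functions $f$ on $\hat\Sigma$ which satisfy
\begin{equation}\label{eq:J}
f\cdot\sigma^*f=1,\qquad f|_C=1.
\end{equation}
The lattice $V_N\otimes K^{1/2}$ is unimodular. Its Fock bundle is the line bundle $\Pf(N)$.

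The Poincar\'e bundle on $\CP_n\times_{B_n}\CQ_n$ is the Deligne pairing $\langle L,N\rangle$ on $\Sigma$. It is bimultiplicative, and $\langle L,\CO(y)\rangle=L_y$. It is the kernel of the equivalence $\FM$ \cite{DP,CZ}. By bimultiplicativity, $\FM$ takes convolution on the group stack $\CP_n$ to tensor product.

\subsection{Hecke modifications}

For $y\in\Sigma$, let $I_y$ be the ideal of $y$ in $\hat\Sigma$. The rational section $1$ of $\CM_{\CO(y)}$ identifies $\CM_N$ with $\CM_{N(y)}$ away from $y$ and $\sigma y$. This identification respects the forms and the trivializations on $C$.

\begin{lemma}\label{lem:hecke}
In families over $y\in\Sigma$ we have $I_{\sigma y}\CM_N=I_y\CM_{N(y)}$. For each $y$ this sheaf is the intersection of $\CM_N$ and $\CM_{N(y)}$. With $\ell=(\CM_NK^n)_{\sigma y}$, we have
\begin{equation}\label{eq:pfstep}
\Pf(N(y))\cong\Pf(N)\,\ell\,K^{1/2},\qquad\Theta(V_{N(y)})\cong\Theta(V_N)\,\ell^2K.
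\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear for $y\notin R$. Near a node, use the coordinates $x$ and $w=p$ on $T^*C$. Then $\hat\Sigma=\{xw=0\}$ and $y=(c,0)$. The sheaf $\CM_{\CO(y)}$ is generated by the function $\mu$ which equals $(x+c)/(x-c)$ on $\Sigma$ and $-1$ on $C$. We have $\mu\cdot(x-c)=x+c$ and $\mu w=-w$, so $\mu I_y=I_{\sigma y}$. For $c=0$ we have $\mu=(1,-1)$, and $\CO\cap\mu\CO$ is the maximal ideal.

Thus $V_N\otimes K^{1/2}$ and $V_{N(y)}\otimes K^{1/2}$ are unimodular overlattices of a common lattice. The associated $J_1,J_2$ are transversal Lagrangian lines, and $J_1=\ell K^{1/2}$. Lemma \ref{lem:fock}(iii) gives the first formula. The second is its square, by Lemma \ref{lem:fock}(ii).
\end{proof}

Such formulas determine a line bundle completely, including its two-torsion part.

\begin{lemma}\label{lem:seesaw}
Let $Y$ be a reduced stack over $B_n$, and $\CN$ a line bundle on $Y\times_{B_n}\CQ_n$. Suppose that $\CN$ is trivial along $N=\CO$, and that $\CN(N(y))\cong\CN(N)$ on $Y\times_{B_n}\CQ_n\times_{B_n}\Sigma$. Then $\CN$ is trivial.
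\end{lemma}

\begin{proof}
Consider a fiber $Q^0\sqcup Q^1$ of $\CQ_n$. It is generated by the points $\CO(y)$, so $\CN$ is translation invariant. Hence it lies in $\Pic^0$ of each component. It is also trivial on the curve $y\mapsto\CO(y)$ in $Q^1$. Restriction to this curve is the inclusion of $\Pic^0(Q^1)=P$ in $\Pic(\Sigma)$. So $\CN$ is trivial on $Q^1$, and by translation on $Q^0$.

By the seesaw theorem, $\CN$ is pulled back from line bundles $\CN_0,\CN_1$ on $Y$, one for each component. The first is trivial by assumption. The second becomes trivial on $Y\times_{B_n}\Sigma$, and so is trivial.
\end{proof}

\section{The basic example: a half-fundamental for $Sp(2n)'$}

In this section we drop the subscript $n$. We write $\F$, or $\F(L)$, for the Fock bundle of $E$ on $\CP$. Here $U(L)=H^0(R,LK^{n+1/2})$, so $\F$ has rank $2^r$. The trivialization of $\nu(N)$ on $R$ gives an isometry $U(L\,\nu(N))\cong U(L)$. We use it to compare spinor modules.

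\subsection{Line operators}\label{sec:lines}

For $y\in\Sigma$ let $\xi=\nu(\CO(y))=\CO(y-\sigma y)$. Define
\begin{equation}
\eta:\Sigma\times_B\CP\to\CP,\quad(y,L)\mapsto L\xi,\qquad\qquad\CE(L)=(LK^{n+1/2})_{\sigma y}.
\end{equation}
As $y$ varies, the fiber $\xi_y$ is the line bundle $K_\Sigma^{-1}(-R)=K^{-2n-1}$. Passing from $L$ to $L\xi$ multiplies $\det R\Gamma(E)$ by $L_{\sigma y}^{-1}L_y\xi_y$. Therefore
\begin{equation}\label{eq:theta}
\eta^*\Theta\cong\Theta\otimes\CE^2.
\end{equation}
So $\eta$ lifts to the gerbe, with $\eta^*\Theta^{1/2}=\Theta^{1/2}\otimes\CE$. We define the 't~Hooft operator as pull-back by this lift, and the Wilson operators as usual:
\begin{equation}
\bT(\Theta^{1/2}\otimes F)=\Theta^{1/2}\otimes\CE\otimes\eta^*F,\qquad\qquad
\bW_\pm=L_y^{\pm1}\otimes(-).
\end{equation}
They take values in twisted sheaves on $\Sigma\times_B\CP$.

\begin{prop}\label{prop:key}
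There are isomorphisms of spinor modules
\begin{align}
\eta^*\F&\cong\F\otimes\CE&&\text{on }\Sigma\times_B\CP,\label{eq:step}\\
\F(L\,\nu(N))&\cong\F(L)\otimes\langle L,N\rangle^{-1}\otimes\Pf(N)&&\text{on }\CP\times_B\CQ.\label{eq:key}
\end{align}
\end{prop}

\begin{proof}
Let $\CH=\Hom_{\Cl}(\F,\eta^*\F)$. By Lemma \ref{lem:fock}(ii) and \eqref{eq:theta}, $\CH^2\cong\CE^2$.

The lattices of $L$ and $L\xi$ are overlattices of $\pi_*(L(-\sigma y)K^{n-1/2})$. They define isotropic lines $J_1=\CE K^{-1}$ and $J_2$. Clifford multiplication gives a map $J_1\otimes\F\to\eta^*\F$. For $y\notin R$ the two lines span the non-degenerate plane supported at $y$ and $\sigma y$. There the map is an isomorphism of spinor modules, by Lemma \ref{lem:fock}(iii). For $y\in R$ we have $J_1=J_2$, and the map is zero.

We obtain a section of $\CH J_1^{-1}$ which vanishes exactly along $R$. On each spectral curve this line bundle has degree $\deg R$, so the zeroes are simple. Hence $\CH\cong J_1(R)=\CE$, which is \eqref{eq:step}.

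The two sides of \eqref{eq:key} differ by a line bundle, which is trivial along $N=\CO$. Now replace $N$ by $N(y)$. By \eqref{eq:step}, the left side is multiplied by $\CE(L\,\nu(N))=L_y^{-1}\ell K^{1/2}$. By \eqref{eq:pfstep}, so is the right side. Lemma \ref{lem:seesaw} completes the proof.
\end{proof}

\subsection{The standard transform of the Fock bundle}

\begin{prop}\label{prop:FM}
$\FM(\F)\cong\Pf^{-1}$.
\end{prop}

\begin{proof}
We first compute the cohomology of $\F$ on a fiber of $\CP$. The automorphism $-1$ of $E$ acts on $U$ by $-1$ and fixes the vacuum. So it acts on $\F$ by the grading. Only the even part $\F^+$ contributes, and it descends to a bundle of rank $2^{r-1}$ on $P$.

Set $L=\CO$ in \eqref{eq:key}. It shows that the pull-back of $\F^+$ under the isogeny $Q^0\to P$ is a sum of copies of $\Pf$. Together with Lemma \ref{lem:fock}(ii), it also gives
\begin{equation}\label{eq:pf2}
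\Pf^2\cong\nu^*\Theta.
\end{equation}
Thus $\Pf$ is ample on $Q^0$, and $\F^+$ has no higher cohomology. Its Chern character is $2^{r-1}e^{c_1(\Theta)/2}$. By \eqref{eq:chi},
\begin{equation}
\chi(P,\F^+)=2^{r-1}\cdot2^{-h}\cdot2^{\bar g}=1.
\end{equation}
The derived direct image of $\F$ on $B$ is therefore a line bundle, and hence trivial.

By \eqref{eq:key}, $\F(L)\otimes\langle L,N\rangle\cong\F(L\,\nu(N)^{-1})\otimes\Pf(N^{-1})^{-1}$. Translating $L$ and pushing forward, we get $\FM(\F)\cong\Pf(N^{-1})^{-1}$. Finally, $\sigma^*$ is an isometry from $V_N$ to $V_{N^{-1}}$, so $\Pf(N^{-1})\cong\Pf(N)$.
\end{proof}

\subsection{The self-duality}

Write $\int_{L_1}$ for the derived direct image along the fibers of the first factor of $\CP\times_B\CP$. We define
\begin{equation}\label{eq:S}
\bS(\Theta^{1/2}\otimes F)=\Theta^{-1/2}\otimes(F*\F),\qquad
(F*\F)(L_2)=\int_{L_1}F(L_1)\otimes\F(L_1^{-1}L_2).
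\end{equation}
Its kernel is $\CK(L_1,L_2)=\F(L_1^{-1}L_2)\otimes\Theta(L_1)^{-1/2}\otimes\Theta(L_2)^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop:FM}, $F*\F\cong\FM^{-1}(\Pf^{-1}\otimes\FM F)$. So $\bS$ is an equivalence. Part (a) holds because $e_*\CO$ is the unit for convolution.

For (b), equations \eqref{eq:theta} and \eqref{eq:step} give
\[
\bT\bS(\Theta^{1/2}F)=\Theta^{-1/2}\int_{L_1}F(L_1)\otimes\F(L_1^{-1}L_2)\otimes\CE(L_1^{-1}L_2)\,\CE(L_2)^{-1}.
\]
The last two factors multiply to $(L_1)_y$. This is the first relation. For the second, substitute $L_3=L_1\xi$ and use \eqref{eq:step}:
\begin{align*}
\bS\bT(\Theta^{1/2}F)&=\Theta^{-1/2}\int_{L_1}\CE(L_1)\otimes F(L_1\xi)\otimes\F(L_1^{-1}L_2)\\
&=\Theta^{-1/2}\int_{L_3}F(L_3)\otimes\F(L_3^{-1}L_2)\otimes\CE(L_3^{-1}L_2)\,\CE(L_3\xi^{-1}).
\end{align*}
The last two factors multiply to $(L_2)_{\sigma y}\,\xi_y\,K^{2n+1}=(L_2)_y^{-1}$.

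For (c), recall that $\Theta(L_1^{-1}L_2)\cong\Theta(L_1)\Theta(L_2)\langle L_1,L_2\rangle$ \cite{De}. With Lemma \ref{lem:fock}(ii) this gives $\CK^*\cong\CK\otimes\langle L_1,L_2\rangle^{-1}$.

Next, $\sigma^*$ is an isometry between the lattices of $L$ and $\sigma^*L=L^{-1}$. Up to an overall sign it induces our chosen isometry between $U(L)=U(L^{-1}\nu(L))$ and $U(L^{-1})$. So $\F(L)\cong\F(L^{-1})$ as spinor modules, and $\CK$ is symmetric. Comparing with \eqref{eq:key}, we see that $\langle L,L\rangle\otimes\Pf(L)$ is trivial on $\CP$.

Now apply \eqref{eq:key} with $L=L_1^{-1}L_2$ and $N=L_1$. The result is $\F(L_1L_2)\cong\F(L_1^{-1}L_2)\otimes\langle L_1,L_2\rangle^{-1}$. Hence $\CK^*(L_1,L_2)\cong\CK(L_1^{-1},L_2)$. The inverse of $\bS$ is its adjoint, which has kernel $\CK^*[h]$. So $\bS^{-1}\cong\bS\circ\inv^*[h]$.
\end{proof}

The points $\xi$ generate each fiber of $\CP$. Properties (a) and (b) therefore determine the image of every skyscraper sheaf.

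\section{General half-NS5 and half-D5 interfaces}

We keep the notation $p,\Sigma,R,L$ for rank $n$. For rank $m$ the polynomial is $q$ and the curve is $\Sigma'$. Points of $\CP_m$ and $\CQ_m$ are denoted $L'$ and $N$. If $m=0$, then $q=1$, the curve $\Sigma'$ is empty, $V=\CO_C$, and $\CP_0$ and $\CQ_0$ are points.

\subsection{BAA analysis of a half-D5 interface}\label{sec:D5A}

The equations are the symplectic case of those in \cite[\S2.2, App.~D]{G}. We state them for $k=n-m\geq0$. For $m>n$ the two sides are exchanged.

For $k=0$, a solution is a pair of Higgs bundles $(E,\Phi)$ and $(E',\Phi')$ with $E=E'$, together with $v\in H^0(E'\otimes K^{1/2})$ such that $\Phi=\Phi'+\epsilon\,v\langle v,\cdot\rangle$. The sign $\epsilon$ depends on conventions and will not matter.

For $k>0$, we have an orthogonal sum $E=E'\oplus E_0$ with $E_0=\bigoplus_{j=0}^{2k-1}K^{k-1/2-j}e_j$. The Higgs field lies in the Slodowy slice of the principal nilpotent $e_j\mapsto e_{j+1}$ of $E_0$. This means the following.
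\begin{itemize}
\item The $E'$ block of $\Phi$ is $\Phi'$.
\item The $E_0$ block lies in the Kostant slice. It sends $e_j$ to $e_{j+1}$ plus a combination of $e_0,\dots,e_j$, where $e_{2k}=0$. It is determined by its characteristic polynomial $c(x)$, which can be any even monic polynomial of degree $2k$.
\item The off-diagonal blocks are $e_{2k-1}\mapsto v$ and $u\mapsto\epsilon\langle v,u\rangle e_0$, with $v\in H^0(E'\otimes K^{k+1/2})$.
\end{itemize}
We let $\CZ$ be the stack of solutions over $B_{n,m}$, and $a$ the map which records the two Higgs bundles.

The scheme $D=\Sigma\cap\Sigma'$ is a divisor of degree $2d$ on each curve, where $d=4mn(g-1)$. Consider subschemes $A\subset D$ of length $d$, flat over the base, such that
\begin{equation}\label{eq:A}
A+\sigma A=D.
\end{equation}
This condition says that the ideal of $\sigma A$ in $\CO_D$ is the annihilator of the ideal of $A$. So it has the same meaning on $\Sigma$ and on $\Sigma'$. Put
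\begin{equation}
L_A=\CO_\Sigma(A)K^{-m},\qquad L'_A=\CO_{\Sigma'}(A)K^{-n}.
\end{equation}
We trivialize their norms so that the canonical sections of $\CO(A)$ have norms $q$ and $p$ respectively.

\begin{prop}\label{prop:Z}
The stack $\CZ$ is the scheme of solutions of \eqref{eq:A}, and $a(A)=(L_A,L'_A)$. It is reduced, Cohen--Macaulay, and finite flat of degree $2^d$ over $B_{n,m}$. Its canonical bundle is $a^*\Theta$.
\end{prop}

\begin{proof}
For $m=0$ the solutions form the Hitchin section, and there is nothing more to prove. Otherwise the first sentence is symmetric in the two sides, so we may take $k\geq0$ in proving it. Set $c=1$ if $k=0$. The Schur complement formula and the formula for a rank one perturbation give
\begin{equation}\label{eq:schur}
p=c\,q-\epsilon\langle v,\adj(x-\Phi')v\rangle.
\end{equation}
Given $p$, $(E',\Phi')$ and $v$, division by $q$ shows that there is at most one solution $c$. It exists exactly when \eqref{eq:schur} holds modulo $q$. View $v$ as a section of $L'K^n$ on $\Sigma'$. By \eqref{eq:adj}, the condition is $\Nm v=-\epsilon\,p$. Such pairs $(L',v)$ are the same as divisors $A=\operatorname{div}v$ satisfying \eqref{eq:A}. Rescaling $v$ by a fixed constant identifies $L'$ with $L'_A$ in $\CP_m$.

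To find $L$, let $s=e_0$ if $k>0$, and $s=v$ if $k=0$. This is a section of $LK^m$ on $\Sigma$. The quotient of $E$ by the $\Phi$-submodule generated by $s$ equals the quotient of $E'$ by the $\Phi'$-submodule generated by $v$. Indeed, for $k>0$ the first submodule contains successively $e_0,\dots,e_{2k-1}$ and $v$. For $k=0$ the two Higgs fields agree modulo $v$. So $s$ and $v$ have the same cokernel on $T^*C$, up to twist, and $\operatorname{div}s=A$.

Moreover $\langle s,\adj(x-\Phi)s\rangle=\pm q$ modulo $p$. For $k=0$ this is \eqref{eq:schur} with the two sides exchanged. For $k>0$ the left side is, up to sign, the minor obtained by deleting the row of $e_0$ and the column of $e_{2k-1}$. This deletion removes $v$ and leaves $x-\Phi'$ together with a triangular block of determinant $\pm1$. By \eqref{eq:adj}, $\Nm s=\pm q$, and so $L\cong L_A$. All these steps are valid over an arbitrary base.

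Write $D=\tau^*\bar D$. Then $\CZ$ is the fiber over $\bar D$ of the relative map $\Sym^d\Sigma\to\Sym^d\bar\Sigma$. This is a finite surjection of smooth varieties, so it is flat, of degree $2^d$. In particular $\CZ$ is Cohen--Macaulay.

The constant term of $p$ moves in the base point free system $|K^{2n}|$. By Bertini's theorem on $\Sigma'$, the generic $D$ is reduced and disjoint from the zero section. So $\CZ$ is generically \'etale over $B_{n,m}$. Being flat, it is reduced.

Finally, the cotangent space of $\Sym^d\Sigma$ at $A$ is $H^0(A,K_\Sigma)$. So the canonical bundle of $\CZ$ is $\det R\Gamma(K_\Sigma(-A))^{-1}$. Since $K_\Sigma(-A)=\sigma^*L_A\otimes K^{2n-m}$, this is $\Theta(L_A)$. Here we used that $\Theta(E)$ is unchanged by twisting $E$ with a fixed line bundle on $C$, because $\det E$ is trivial.
\end{proof}

Let $\varphi:\CZ\times_{B_{n,m}}(\CP_n\times\CQ_m)\to\CP_n\times\CQ_m$ be the projection, everything being restricted to $B_{n,m}$. By \eqref{eq:S}, the mirror of the half-D5 brane is
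\begin{equation}\label{eq:mirror}
(\bS\boxtimes\FM)(\Theta^{1/2}\otimes a_*\CO_\CZ)=\Theta^{-1/2}\otimes\varphi_*\big(\F(L_A^{-1}L)\otimes\langle L'_A,N\rangle\big).
\end{equation}

\subsection{BBB analysis of a half-NS5 interface}

Let $W=V_N\otimes E$, with the form $b$ defined by $\Phi-\Phi_V$. It is a module over $\CO_\Sigma$ through $\Phi$, and over $\CO_{\hat\Sigma'}$ through $\Phi_V$. The two actions agree on
\begin{equation}
\CG=W^\#/W=\big(\CM_N\,L\,K^{m+n+1/2}\big)\big|_{D+R}.
\end{equation}
Here $D+R=\Sigma\cap\hat\Sigma'$ is the divisor of $xq(x)$ on $\Sigma$. The Dirac--Higgs bundle $U(W)=H^0(\CG)$ has rank $2d+2r$. Its form satisfies $(fu,v)=(u,\sigma^*f\cdot v)$ for functions $f$ on $D+R$.

Let $A\in\CZ$, and write $I_A$ and $I_{A+R}$ for ideals in $\CO_\Sigma$. Since $\sigma(A+R)+A=D+R$, the subsheaves $I_{A+R}\CG\subset I_A\CG$ are orthogonal. Their lengths $d$ and $d+2r$ are complementary. Hence the preimage $W_A\subset W^\#$ of $I_{A+R}\CG$ is an overlattice. The quotient $W_A/W$ is an invertible sheaf on $\sigma A$. The quotient $W_A^\#/W_A=I_A\CG/I_{A+R}\CG$ is an invertible sheaf on $R$.

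\begin{prop}\label{prop:WA}
On $\CZ\times_{B_{n,m}}(\CP_n\times\CQ_m)$ we have
\begin{equation}\label{eq:WA}
\F(W_A)\cong\F(L_A^{-1}L)\otimes\langle L'_A,N\rangle\otimes\Theta^m\otimes\Theta(V_N)^n.
\end{equation}
\end{prop}

\begin{proof}
For $m=0$ this is a tautology, so let $m\geq1$.

\emph{The case $N=\CO$.} Put $\hat q(t)=tq(t)$. Sections of $W$ are polynomials $f(t)=\sum_{j=0}^{2m}f_jt^j$ with $f_j\in E\otimes K^{m-j}$, and
\begin{equation}
b(f,f')=\Res\frac{\langle f(-t),(\Phi-t)f'(t)\rangle}{\hat q(t)}\,dt.
\end{equation}
For $u\in E\otimes K^{-m}$ let $\iota(u)=\frac{\hat q(t)-\hat q(\Phi)}{t-\Phi}\,u$. Its leading coefficient is $u$, and $(\Phi-t)\iota(u)\equiv\hat q(\Phi)u$ modulo $\hat q(t)$. Thus
\begin{equation}
b(f,\iota(u))=\langle f_{2m},\hat q(\Phi)u\rangle.
\end{equation}
It follows that $W$ is the orthogonal sum of $W^{(1)}=\{\deg f<2m\}$ and $W^{(2)}=\iota(E\otimes K^{-m})$.

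In $W^{(1)}$, the terms of degrees $i$ and $j$ are orthogonal if $i+j<2m-1$, and are perfectly paired if $i+j=2m-1$. So $W^{(1)}$ is unimodular, and $\{\deg f<m\}$ is a Lagrangian subbundle. Lemma \ref{lem:fock}(iv), applied over the smooth stack $\CP_n\times B_m$, gives $\F(W^{(1)})\cong\Theta^m$.

The lattice $W^{(2)}$ is $\pi_*(LK^{n-m-1/2})$ with the form $\langle u,\Phi\,q(\Phi)u'\rangle$. Passing to $W_A$ replaces it by $\pi_*(L(\sigma A)K^{n-m-1/2})$. This is the lattice of the point $L\otimes\sigma^*L_A=L_A^{-1}L$ of $\CP_n$, the factor $q$ coming from the trivialization of the norm. Lemma \ref{lem:fock}(i) now proves \eqref{eq:WA} along $N=\CO$.

\emph{Comparison for general $N$.} The lattice $W_A(N)$ is obtained from $W_A(\CO)$ by regluing with functions on $\hat\Sigma'$ of the form \eqref{eq:J}. These act trivially on $W_A^\#/W_A$, because it is a sheaf on $R\subset C$. So we have an isometry $U(W_A)\cong U(L_A^{-1}L)$ for all $N$. The two sides of \eqref{eq:WA} are then spinor modules for the same bundle. They differ by a line bundle $\CN$, which is trivial along $N=\CO$. By Lemma \ref{lem:seesaw}, it remains to prove that $\CN(N(y))\cong\CN(N)$ in families over $y\in\Sigma'$.

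The total space of this family is smooth over $\CZ$, hence Cohen--Macaulay. The locus $y\in R$ has codimension at least two in it, since $R$ and $\Sigma'$ are generically disjoint and $\CZ$ is flat. Isomorphisms of line bundles extend across such a locus. We may therefore assume that $y\notin R$.

\emph{The Hecke modification.} As a sheaf on $\hat\Sigma'$, the lattice $W$ is $\CM_NK^m\otimes\pi^*E$. The divisor $D$ meets the zero section only inside $R$. So away from $R$, the sheaf $W_A$ is a modification of $W$ along a divisor $\sigma A$ in the smooth part of $\hat\Sigma'$. There it is locally free of rank $2n$, with determinant $(\CM_NK^m)^{2n}(\sigma A)$.

By Lemma \ref{lem:hecke}, $W_A(N)$ and $W_A(N(y))$ are overlattices of their intersection $W_0=I_{\sigma y}W_A(N)$. The bundle $U(W_0)$ is the orthogonal sum of a part supported on $R$ and a part supported at $y$ and $\sigma y$. In the second part, $J_1$ and $J_2$ are transversal Lagrangians. So Lemma \ref{lem:fock}(iii) applies. The resulting isometry $U(W_A(N))\cong U(W_A(N(y)))$ is the one chosen above, because the rational section $1$ respects the trivializations on $C$.

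The bundle $J_1$ is the fiber of $W_A(N)$ at $\sigma y$. With $\ell=(\CM_NK^m)_{\sigma y}$, the left side of \eqref{eq:WA} is therefore multiplied by
\begin{equation}
\det J_1=\ell^{2n}\otimes\CO_{\Sigma'}(A)_y.
\end{equation}
By \eqref{eq:pfstep}, the right side is multiplied by $(L'_A)_y\otimes(\ell^2K)^n$. The two factors agree, since $L'_A=\CO_{\Sigma'}(A)K^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:fock}(i), $\F(W_A)$ is a quotient of $\varphi^*\F(W)$. This gives a map
\begin{equation}\label{eq:res}
\F(W)\to\varphi_*\F(W_A).
\end{equation}
Both sides are vector bundles of rank $2^{d+r}$, and their formation commutes with base change, because $\varphi$ is finite flat of degree $2^d$. In Appendix \ref{app} we show that \eqref{eq:res} is surjective at every point. So it is an isomorphism. Substitute \eqref{eq:WA} and compare with \eqref{eq:V} and \eqref{eq:mirror}.
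\end{proof}

\subsection{BAA analysis of a half-NS5 interface}

The scalar field of the half-hypermultiplet is a map $X:V\to E\otimes K^{1/2}$. Define its adjoint by $(X^*u,v)=\langle u,Xv\rangle$. The moment map equations are
\begin{equation}\label{eq:NS5}
\Phi=XX^*,\qquad\Phi_V=X^*X.
\end{equation}
Comparing characteristic polynomials gives $x^{2n}q=x^{2m}p$. Over $B_n\times B_m$ neither $p$ nor $q$ is divisible by $x$. So solutions exist only for $m=n$ and $p=q$.

The equations imply $\Phi X=X\Phi_V$. Thus $X$ comes from a map $\CM_NK^n\to LK^n$ of sheaves on $T^*C$. We can write $X=fX_0$, where $X_0$ is restriction from $\hat\Sigma$ to $\Sigma$, and $f$ is a map $\nu(N)\to L$ on $\Sigma$. The residue formulas of Section \ref{sec:spec} show that $X_0^*$ is multiplication by $-x$.

Both equations \eqref{eq:NS5} therefore say that $\Nm f=-1$. Equivalently, $\sqrt{-1}\,f$ is an isomorphism $\nu(N)\to L$ in $\CP_n$. The stack of solutions is thus the graph $\gamma(N)=(\nu(N),N)$.

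We equip it with the Chan--Paton bundle $\Theta^{1/2}\otimes\Pf^{-1}$. By \eqref{eq:pf2} its square is trivial, so it is flat, as a BAA brane requires.

\subsection{BBB analysis of a half-D5 interface}

For $m=n$ the half-D5 interface is a matter interface. By the rule of \cite[\S2.2]{G}, its BBB brane is the Fock bundle placed on the diagonal, $\Delta_*\CV(E)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We have just identified the Lagrangian. By \eqref{eq:S}, the object $(\bS\boxtimes\mathrm{id})(\Theta^{1/2}\otimes\gamma_*\Pf^{-1})$ is the direct image from $\CP_n\times_{B_n}\CQ_n$ of
\begin{equation}
\Theta^{-1/2}\otimes\F(\nu(N)^{-1}L)\otimes\Pf(N)^{-1}\cong\CV(E)\otimes\langle L,N\rangle.
\end{equation}
Here we used \eqref{eq:key} and $\Pf(N^{-1})\cong\Pf(N)$. The direct image of the right side is $(\mathrm{id}\boxtimes\FM)(\Delta_*\CV(E))$. Applying $\mathrm{id}\boxtimes\FM^{-1}$ completes the proof.
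\end{proof}

\appendix

\section{Spinors and zeroes of vector fields}\label{app}

We prove that \eqref{eq:res} is surjective. The tool is the Koszul complex of a vector field, as in \cite{CL}, together with a known vanishing statement whose proof we include.

\begin{lemma}\label{lem:koszul}
Let $X$ be a Grassmannian with its Pl\"ucker bundle $\CO(1)$, or the variety of isotropic $k$-planes in $\C^{2k+1}$ with its spinor bundle $\CO(1)$. Let $Z$ be a closed subscheme of the zero scheme of a vector field with finitely many zeroes. Then $H^0(X,\CO(1))\to H^0(Z,\CO(1))$ is surjective.
\end{lemma}

\begin{proof}
We may take $Z$ to be the whole zero scheme. Then $\CO_Z(1)$ has a Koszul resolution by the bundles $\Omega^i(1)$. It is enough to show that these have no cohomology for $i>0$.

In both cases $X$ is a Hermitian symmetric space of a simply laced group, and $\CO(1)$ corresponds to a minuscule weight $\varpi$. In the second case the group is $Spin(2k+2)$. By Kostant \cite{Ko}, $\Omega^i(1)$ is a sum of irreducible homogeneous bundles of highest weights $w\rho-\rho+\varpi$. Here $w$ runs over the minimal coset representatives of length $i$ for the stabilizer of $\varpi$.

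For $i>0$ the weight $w^{-1}\varpi$ is not dominant. Being minuscule, it pairs to $-1$ with some simple coroot. So $w\rho+\varpi=w(\rho+w^{-1}\varpi)$ is singular, and all cohomology vanishes by Bott's theorem.
\end{proof}

Fix a closed point of $\CP_n\times\CQ_m$ over $B_{n,m}$. Let $Z$ be the corresponding fiber of $\CZ$, and put $U=H^0(\CG)$. Let $J=H^0(I_{A+R}\CG)$, an isotropic subbundle of $U\otimes\CO_Z$. We must show that
\begin{equation}\label{eq:surj}
F\to H^0(Z,F_J)
\end{equation}
is surjective for the spinor module $F$. It suffices to do this for $F=\Cl(U)$.

Decompose $D+R$ according to the $\sigma$-orbits $o$ in its support. Then $Z$ is a product of schemes $Z_o$, and $U$ is an orthogonal sum of spaces $U_o$. The bundle $J$ is a sum of bundles $J_o$ pulled back from $Z_o$. For $F=\Cl(U)$, the map \eqref{eq:surj} is the tensor product of the corresponding maps for the $\Cl(U_o)$. These algebras are semisimple. So it suffices to treat one orbit and a simple $\Cl(U_o)$-module $F$.

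\emph{A free orbit $\{w,\sigma w\}$.} Let $k$ be the multiplicity of $w$ in $D$, and $t$ a local coordinate on $\Sigma$. Then $U_o=M\oplus M^*$ with $M=\CG_w\cong\C[t]/t^k$, and $F=\bigwedge^\bullet M$. We have $J_o=M'\oplus M'^\perp$, where $M'=I_AM$. Hence $F_{J_o}=\det(M/M')$.

The subbundle $M'$ determines $A$ near $w$, and then near $\sigma w$ by \eqref{eq:A}. So it embeds $Z_o$ in the union of the Grassmannians of $M$. The image lies in the zero scheme of the vector field induced by $t$. This zero scheme is finite, since $M$ has one $t$-stable subspace in each dimension. The map \eqref{eq:surj} is the sum over $j$ of the restriction maps on $\bigwedge^jM=H^0(\CO(1))$. Lemma \ref{lem:koszul} applies.

\emph{A fixed point $w\in R$.} The multiplicity of $w$ in $D$ is an even number $2k$. For $k=0$ there is nothing to prove. Otherwise $U_o\cong\C[x]/x^{2k+1}$, and $x$ acts as a skew regular nilpotent. The subbundle $J_o$ is isotropic of rank $k$, is stable under $x$, and determines $A$ near $w$. So it embeds $Z_o$ in the finite zero scheme of the vector field induced by $x$ on the variety of isotropic $k$-planes. Now $F$ is the spin representation, $F_{J_o}=\CO(1)$, and $F=H^0(\CO(1))$ by the Borel--Weil theorem. Lemma \ref{lem:koszul} applies again. This proves that \eqref{eq:res} is surjective.

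\end{document}
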